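# Global Well-Posedness and Sharp Interface Limit for Mean Curvature Flow with Line Tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a drop on a flat substrate. Its free surface moves by mean curvature under a prescribed pressure, and its contact line obeys a dynamic law with line tension. We prove a comparison principle and deduce that the level set flow exists for all times and is unique, in every dimension and without restriction on the contact angle. We also prove that this flow is the sharp interface limit, for all times, of the Allen–Cahn equation with a second Allen–Cahn equation on the wall as dynamic boundary condition. The limiting boundary condition is of second order and is not coercive in the normal derivative, and the contact angle may degenerate.

**AMS subject classifications:** 53E10, 35D40, 35K57, 35K61, 35B25

## 1 Introduction

We study drops that rest on a solid plane and whose energy includes the length of the contact line. This contribution is called line tension. It matters for small drops, where it moves the contact angle away from Young's value and can lift the drop off the substrate. The associated gradient flow is
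$$V=-H+h\quad\text{on the free surface},\qquad v=a-bk-\cos\theta\quad\text{on the contact line}.$$
Here $h$ is the pressure, $k$ is the curvature of the contact line, $\theta$ is the contact angle and $b>0$ is the line tension.

Abels, Garcke and Müller [AGM14] proved short-time existence for this law in a general container, with $h$ chosen to preserve the volume. In [AGM15] they studied the stability of spherical caps on a plane. Their solutions cannot describe a pinching neck, colliding contact lines, a vanishing wetted region, or an angle that reaches $0$ or $\pi$. We show that, for a prescribed pressure, the flow has a unique continuation through all such events (Theorem 5.6). It agrees with the classical solution while that solution exists (Corollary 5.8).

The natural diffuse interface model couples Allen–Cahn equations in the bulk and on the wall. Its well-posedness is well understood, see e.g. [CC13]. We prove in Theorem 5.7 that its solutions converge to the flow above for all times, with no assumption on the convergence of energies. To our knowledge, neither a comparison principle for weak solutions of the flow nor this limit was known.

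For $b=0$ much more is available. The level set method of [CGG91], [ES91] was extended to contact angle conditions in [Bar99], [IS04] and to a dynamic boundary condition in [GH18]. The global Allen–Cahn limit of [ESS92] was extended to Neumann-type conditions in [KKR95], [BS98], [BDL03]. Other results on that limit with boundary contact include [AM22], [HL21], [GOT21] and the formal asymptotics in [FGL26].

For $b>0$ the boundary condition contains second tangential derivatives. Barles and Chasseigne [BC24] proved comparison for such Ventcell conditions. For second order equations they require strict ellipticity in the normal direction and a boundary operator that is uniformly monotone in the normal derivative. Both requirements fail here: the level set operator degenerates on horizontal level sets, and $\cos\theta$ is bounded.

Our results have two restrictions. The substrate is flat, and the pressure is prescribed and either vanishes identically or never vanishes. They cover a smooth volume-preserving solution whose Lagrange multiplier has a fixed sign, but they do not enforce the volume constraint after a singularity.

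In Section 2 we define weak solutions. We use set-theoretic subsolutions in the spirit of [Ilm93], [BS98], and we treat the wetted region as a separate unknown, as the relaxed energy of [ABS98] suggests. Section 3 contains the avoidance principle. It uses the inward shift of Soner [Son86] and freezes the normal slope, an idea from [LS17], [BC24]. The new step is to compare the two sets at equal heights and to carry this information down to the wall, also for degenerate angles. In Section 4 we construct a contact line profile for every angle, using a barrier of Fife–McLeod type [FM77] and a Hamiltonian identity as in [Gui08]. In Section 5 we insert these profiles into a perturbed test function argument [Eva89] and prove the main theorems.

## 2 The flow with line tension and its weak formulation

### 2.1 The flow

Let $n\ge2$ and $\Omega=\mathbb R^n\times(0,\infty)$. We write $x=(\xi,z)$ and identify the wall $\partial\Omega$ with $\mathbb R^n$. The vertical unit vector is $e$, and $\nabla',\Delta'$ denote derivatives in $\xi$.

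A smooth drop $E(t)\subseteq\overline\Omega$ has a free surface $\Gamma(t)$ and a wetted region $D(t)=E(t)\cap\partial\Omega$. They meet at the interior angle $\theta\in(0,\pi)$. Let $V,v$ be the outer normal velocities of $\Gamma,\partial D$, and let $H,k$ be their mean curvatures, positive for convex sets. We consider
$$V=-H+h(t)\ \text{ on }\Gamma(t),\qquad v=a(\xi)-bk-\cos\theta\ \text{ on }\partial D(t).\tag{2.1}$$
This is the gradient flow of $\mathcal H^n(\Gamma)-\int_Da+b\,\mathcal H^{n-1}(\partial D)-h|E|$. If $n=2$, $a$ is constant and $h$ is the mean value of $H$, it is the flow of [AGM14] on a plane. The complement of a solution solves (2.1) with $(-h,-a)$ in place of $(h,a)$.

Throughout, $b>0$, the function $a$ is smooth and bounded with bounded derivatives, and
$$h\text{ is locally Lipschitz on }[0,\infty),\text{ and either }h\equiv0\text{ or }h\text{ has no zero.}\tag{2.2}$$
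We do not require $|a|<1$.

### 2.2 Subflows and level set solutions

For $p\ne0$ and a symmetric matrix $M$ let $\operatorname{tr}_pM=\operatorname{tr}M-|p|^{-2}Mp\cdot p$. For a space-time set $S$ we write $S(t)$ for its time slices. We call $S$ *bounded* if $S\cap\{t\le T\}$ is bounded for every $T$.

**Definition 2.1:** An *$(h,a)$-subflow* is a pair of closed sets $D\subseteq E\subseteq\overline\Omega\times[0,\infty)$ with $D\subseteq\{z=0\}$, such that the following holds for smooth test functions at points with $t>0$.

**(C1)** If $\varphi|_E$ has a local maximum at a point of $E\setminus D$ where $\nabla\varphi\ne0$, then at that point
$$\varphi_t+h|\nabla\varphi|\ge\operatorname{tr}_{\nabla\varphi}\nabla^2\varphi .$$

**(C2)** If $\psi=\psi(\xi,t)$ and $\psi|_D$ has a local maximum at a point where $\nabla'\psi\ne0$, then at that point
$$\psi_t+(a+1)|\nabla'\psi|\ge b\operatorname{tr}_{\nabla'\psi}\nabla'^2\psi .$$

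**(C3)** If $\varphi|_E$ has a local maximum at a point of $D$ where $\nabla'\varphi\ne0$, then at that point
$$\varphi_t+\Big(a-\frac{\varphi_z}{|\nabla\varphi|}\Big)|\nabla'\varphi|\ge b\operatorname{tr}_{\nabla'\varphi}\nabla'^2\varphi .$$

**(C4)** If $g(t)-c|x-x_0|^4$, restricted to $E\setminus D$ or to $D$, has a local maximum at $(x_0,t_0)$, then $g'(t_0)\ge0$.

**Remark 2.2:** (i) Condition (C1) says $V\le-H+h$, and it also applies where the drop touches the dry wall. Condition (C3) says $v\le a-bk-\cos\theta$. Condition (C2) is the case $\theta=\pi$, which needs no information from the bulk. Condition (C4) excludes nucleation.

(ii) A smooth family on $[0,T]$ that satisfies (2.1) with "$\le$" is a subflow, when extended by the empty set. Indeed, a test surface touching from outside has no larger curvature, no larger velocity and no smaller contact angle.

**Lemma 2.3:** *If $(E_j,D_j)$ is a decreasing sequence of $(h,a)$-subflows, then $(E,D)=(\bigcap E_j,\bigcap D_j)$ is an $(h,a)$-subflow.*

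**Proof:** After making a local maximum strict, we find local maximizers on $E_j$ or $D_j$ that converge to it. This gives (C1) and (C2). For (C4), at the approximating points $(x_j,t_j)$ we use (C4) if $x_j=x_0$, and (C1) or (C2) otherwise. In both cases $g'(t_j)\ge-C|x_j-x_0|^2$.

For (C3) at $P=(\xi_0,0,t_0)$, replace $\varphi$ by
$$\varphi-\eta z+Mz^2-|\xi-\xi_0|^4-(t-t_0)^2,\qquad\eta>0.$$
This function has a strict local maximum on $E$ at $P$. Since $\nabla'\varphi\neq0$, it violates the inequality in (C1) near $P$ when $M$ is large. Its local maximizers on $E_j$ therefore lie in $D_j$. We apply (C3) there and let $j\to\infty$, then $\eta\to0$. ∎

Upper and lower stars denote upper and lower semicontinuous envelopes.

**Definition 2.4:** Let $u_0\in C(\overline\Omega)$ equal a constant $u_\infty$ outside a compact set. A bounded function $u$ on $\overline\Omega\times[0,\infty)$, with restriction $w$ to the wall, is a *level set solution* with initial value $u_0$ if:

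- $\{u\ne u_\infty\}$ is bounded, and $u^*=u_*=u_0$ at $t=0$;
- for all $s\in\mathbb R$, $(\{u^*\ge s\},\{w^*\ge s\})$ is an $(h,a)$-subflow;
- for all $s\in\mathbb R$, $(\{u_*\le s\},\{w_*\le s\})$ is a $(-h,-a)$-subflow.

## 3 The avoidance principle

In this section $(E_1,D_1)$ and $(E_2,D_2)$ are subflows with pressures $h_1,h_2$, and at least one $E_i$ is bounded. We put $A_i=\overline{E_i\setminus D_i}$.

We use the theorem on sums [CIL92, Theorem 3.2] in the following form. Let $f_1,f_2$ be upper semicontinuous on locally compact subsets of Euclidean space, and let $\Phi$ be smooth. Suppose $f_1(X)+f_2(Y)-\Phi(X,Y)$ has a local maximum at $(X_0,Y_0)$. Then for each $\eta>0$ there are symmetric matrices with $\operatorname{diag}(M_1,M_2)\le\nabla^2\Phi+\eta I$ such that $(\nabla_X\Phi,M_1)$ and $(\nabla_Y\Phi,M_2)$ are limits of second order superjets of $f_1$ and $f_2$ at points tending to $X_0$ and $Y_0$.

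### 3.1 Separation of the free surfaces

This subsection uses only (C1) and (C4). These conditions are preserved by horizontal and time translations, if the pressure is translated too.

They are also preserved by the dilation
$$(x,t)\mapsto\big(x_*+\mu(x-x_*),\,t_*+\mu^2(t-t_*)\big),\qquad x_*\in\partial\Omega,$$
which changes the pressure $h$ to $h^\mu(t)=\mu^{-1}h(t_*+\mu^{-2}(t-t_*))$. If $h(t_*)>0$, the Lipschitz property gives a compact interval $J$ centred at $t_*$ such that
$$h^\mu<h\ \text{ on }J\quad\text{for all }\mu\in(1,2).\tag{3.1}$$

**Lemma 3.1:** *Let $\chi:\mathbb R^{n+1}\to[-1,1]$ be smooth and constant outside a compact set. There is $\tau>0$, depending only on $\chi$ and a bound for $|h_i|$, with the following property. Let $0<\delta\le\tau$, $0<t_2-t_1\le\tau$ and $h_1+h_2\le0$ on $[t_1,t_2]$. Put*
$$\mathbf w(x,y)=x+\delta\chi(x)e-y$$
*and consider pairs $x\in E_1(t)$, $y\in E_2(t)$ with $t\in[t_1,t_2]$. Suppose $|\mathbf w|\ge\delta/2$ whenever $t=t_1$, or $x\in D_1(t)$, or $y\in D_2(t)$. Then $\mathbf w\neq0$ for all such pairs.*

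**Proof:** Suppose $\mathbf w=0$ for a pair at time $\bar t$. Minimize
$$\Phi=|\mathbf w(x,y)|^4+\Lambda\delta^4(t-\bar t)+(t-s)^2/\varepsilon$$
over $(x,t)\in E_1$ and $(y,s)\in E_2$ with $t,s\ge t_1$. The minimum exists and is at most $0$. At a minimizer we thus have $t\le\bar t$, $|\mathbf w|^4\le\Lambda\tau\delta^4$ and $|t-s|=O(\sqrt\varepsilon)$. If $\Lambda\tau<1/16$, the hypothesis shows that for small $\varepsilon$ both points lie in $E_i\setminus D_i$ and $t,s>t_1$.

If $\mathbf w=0$ at the minimizer, (C4) gives $\Phi_t\le0$ and $\Phi_s\le0$. This contradicts $\Phi_t+\Phi_s=\Lambda\delta^4$.

Otherwise we apply the theorem on sums to the zero functions on $E_1$ and $E_2$. With (C1) it gives
$$\Lambda\delta^4\le h_1(t)|\nabla_x\Phi|+h_2(s)|\nabla_y\Phi|+\operatorname{tr}_{\nabla_x\Phi}M_1+\operatorname{tr}_{\nabla_y\Phi}M_2,$$
where only the spatial blocks of the $M_i$ enter. We have $\nabla_y\Phi=-4|\mathbf w|^2\mathbf w$ and $|\nabla_x\Phi+\nabla_y\Phi|\le C\delta|\mathbf w|^3$. So the first two terms sum to at most $C\delta^4+o(1)$ as $\varepsilon\to0$.

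Choose orthonormal bases $(e_j)$ of $(\nabla_x\Phi)^\perp$ and $(f_j)$ of $(\nabla_y\Phi)^\perp$ with $|e_j-f_j|\le C\delta$. The first and second derivatives of $\mathbf w$ in the direction $(e_j,f_j)$ are $O(\delta)$, and $|\mathbf w|\le\delta$. Hence the last two terms sum to at most $C\delta^4+2n\eta$.

The constant $C$ does not depend on $\Lambda$. Choosing $\Lambda$ large and then $\tau$ small gives a contradiction. ∎

We now distinguish two cases:
$$\text{(I)}\quad h_2<0<h_1,\ \ h_1+h_2\le0,\qquad\qquad\text{(II)}\quad h_1=h_2=0.$$
We call the flows *separated at time $t$* if $D_1(t)\cap D_2(t)=\varnothing$ and $A_1(t)\cap A_2(t)=\varnothing$. In case (II) we require in addition $E_1(t)\cap E_2(t)=\varnothing$. By compactness, separation is stable under small changes of $t$ and under translations and dilations of $E_1$ close to the identity.

**Lemma 3.2:** *Assume (I) or (II) near $[t_1,t_2]$, where $t_1>0$. If the flows are separated at $t_1$, and $D_1(t)\cap D_2(t)=\varnothing$ for all $t\in[t_1,t_2]$, then they are separated on $[t_1,t_2]$.*

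**Proof:** Suppose that $t_*\le t_2$ is the first time after $t_1$ at which separation fails. Take $P=(x_*,t_*)$ in $A_1\cap A_2$ in case (I), and in $E_1\cap E_2$ in case (II). Choose $\chi$ as in Lemma 3.1 with $\chi=-1$ near $D_1(t_*)$ and $\chi=1$ near $D_2(t_*)$. If $P\notin D_1\cup D_2$, we also require $\chi(x_*)=0$.

Let $J$ be a short interval centred at $t_*$ and let $\delta$ be small. For $t\in J$, every pair with $x\in D_1(t)$ or $y\in D_2(t)$ has $|\mathbf w|\ge\delta/2$. Indeed, either $|x-y|>2\delta$ or the vertical component of $\mathbf w$ has modulus at least $\delta$. At the initial time of $J$ the remaining pairs lie in the slices of $A_1$ and $A_2$, which have positive distance.

Thus Lemma 3.1 applies on $J$ for all small $\delta$. It still applies, with a uniform range of $\delta$, after $E_1$ is slightly dilated and translated, provided the new pressure is at most $-h_2$ on $J$.

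If $P\notin D_1\cup D_2$, then $\mathbf w(x_*,x_*)=0$, a contradiction. So $P$ lies in exactly one $D_i$.

*Case (I).* Testing (C1) with $\varphi=-z$ shows that $E_2\setminus D_2$ does not meet the wall near $P$. Hence $P\in D_2$, and $\chi=1$ near $x_*$. Dilate $E_1$ about $P$ by a fixed $\mu>1$ close to $1$. By (3.1), the pressure remains below $h_1$ after any sufficiently small translation $(\zeta,\sigma)$ in $(\xi,t)$. Lemma 3.1 then gives
$$(x_*+(\zeta,\delta),\,t_*+\sigma)\notin E_2\quad\text{for all small }\zeta,\sigma\text{ and all small }\delta>0 .$$
So $E_2\setminus D_2$ misses a neighbourhood of $P$, which contradicts $P\in A_2$.

*Case (II).* By symmetry let $P\in D_2\setminus D_1$. By (C4) there are points $(\xi',t')\in D_2$ arbitrarily close to $P$ with $t'<t_*$. They are not in $E_1$. Fix one close to $P$, and let $c(t)$ be affine with $c(t')=\xi'$ and $c(t_*)=x_*$.

Choose $R>0$ and $t''>t_*$ such that the tube $\{|\xi-c(t)|\le R,\ t'\le t\le t''\}$ misses $D_1$, and $E_1(t')$ misses $\{|\xi-\xi'|\le R,\ z\le R\}$. Put
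$$\rho=R^2-|\xi-c(t)|^2,\qquad f=\alpha(t)\rho^2,\qquad\alpha=\delta(t''-t)e^{-\Lambda t}.$$
On the part of $E_1$ above the tube, $f-z$ has a positive maximum, because $P\in E_1$. For small $\delta$ it is attained over the interior of the tube.

There (C1) gives $f_t\ge\sum g^{ij}f_{ij}$, with $\frac12I\le(g^{ij})\le I$ for small $\delta$. Therefore
$$\alpha(-\Lambda\rho^2+C\rho)\ge\alpha\big(4(R^2-\rho)-C\rho\big).$$
This is impossible if $\Lambda$ was chosen large. ∎

### 3.2 Separation of the contact lines

We write points of the wall as $X=(\xi,t)\in\mathbb R^{n+1}$, general points as $(X,z)$, and covectors as $p=(p',p_t)$.

Let $(E,D)$ satisfy (C1), and translate a point of $D$ with positive time to $X=0$. Fix $p$ with $p'\ne0$, a number $K>0$ and a small radius $\varrho\le|p'|/(36K)$. Define
$$\ell(X)=p\cdot X-2K|X|^2,\qquad f(\Xi)=\max\{p\cdot X-6K|X-\Xi|^2:\ X\in D,\ |X|\le\varrho\}.\tag{3.2}$$
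Then
$$p\cdot X-6K|X-\Xi|^2\le\ell(X)+4K|\Xi|^2-2K|X-\Xi|^2.\tag{3.3}$$
We call a slope $\lambda\in\mathbb R$ *admissible* if
$$p\cdot X-6K|X-\Xi|^2-\lambda z\le f(\Xi)\tag{3.4}$$
for all $(X,z)\in E$ and all $\Xi$ sufficiently close to $0$.

The next lemma turns information at a sequence of heights into information at the wall.

**Lemma 3.3:** *Suppose $\ell\le0$ on $E\cap\{z=0,\ |X|\le\varrho\}$. Suppose also that $\ell\le\lambda z_j$ on $E\cap\{z=z_j,\ |X|\le\varrho\}$ for a sequence $z_j\downarrow0$. Then every $\lambda'>\lambda$ is admissible.*

**Proof:** Let $\eta=\lambda'-\lambda$ and $|\Xi|\le\varrho/2$, and put
$$\Psi=p\cdot X-6K|X-\Xi|^2-\lambda'z+Mz^2 .$$
On $\{|X|\le\varrho,\ 0\le z\le\eta/(2M)\}$ we have $|\nabla'\Psi|\ge|p'|/2$, and the first derivatives of $\Psi$ are bounded independently of $M$. Moreover,
$$\operatorname{tr}_{\nabla\Psi}\nabla^2\Psi\ge2M\frac{|\nabla'\Psi|^2}{|\nabla\Psi|^2}-12Kn .$$
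Fix $M$ so large that the inequality in (C1) fails throughout this region.

Now maximize $\Psi$ over $E\cap\{|X|\le\varrho,\ z\le z_j\}$ for large $j$. The maximum is at least $\Psi(0,0)=-6K|\Xi|^2$. By (3.3),
$$\Psi\le-\eta z_j/2+4K|\Xi|^2\quad\text{on }\{z=z_j\}.$$
Since $E$ is closed and $\ell\le0$ at height $0$, we also have, as $j\to\infty$,
$$\Psi\le o(1)+4K|\Xi|^2-K\varrho^2/2\quad\text{on }\{|X|=\varrho\}.$$
Fix $j$ large. For small $\Xi$ the maximum is attained on neither of these two sets. By the choice of $M$ it is attained on $D$, so it equals $f(\Xi)$. This implies (3.4). ∎

**Theorem 3.4 (avoidance principle):** *Assume (2.2). Let $(E_1,D_1)$ be an $(h,a)$-subflow and $(E_2,D_2)$ a $(-h,-a)$-subflow, one of them bounded. If $E_1(0)\cap E_2(0)=\varnothing$, then*
$$D_1\cap D_2=\varnothing\qquad\text{and}\qquad\overline{E_1\setminus D_1}\cap\overline{E_2\setminus D_2}=\varnothing .$$
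*If $h\equiv0$, then $E_1\cap E_2=\varnothing$.*

**Proof:** By symmetry assume $h\ge0$, so that (I) or (II) holds. Suppose separation fails first at $t_*>0$. By Lemma 3.2 there is a point $P_*\in D_1\cap D_2$ at time $t_*$.

*Step 1: A minimizing pair.* Let $J\subset(0,\infty)$ be an interval centred at $t_*$, chosen as in (3.1) if $h>0$. Let $t_1<t_*$ be an interior point of $J$. We replace $(E_1,D_1)$ by its dilation about $P_*$, with $\mu>1$ in case (I) and $\mu=1$ in case (II).

The coefficients $a+1$ and $a-\varphi_z/|\nabla\varphi|$ in (C2) and (C3) then change by at most $C_0(\mu-1)$ in the bounded region that matters. There is $r\in(0,t_1/2)$ such that the flows remain separated at time $t_1$ for all $\mu\le1+r$ and all further translations $(\zeta,\sigma)$ of $E_1$ with $|\zeta|+|\sigma|\le r$.

Let $L$ be the Lipschitz constant of $a$. Put $\Lambda=4L+2$ and $\kappa=(r/2)^4$. Fix $\mu\le1+r$ with
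$$4C_0(\mu-1)\kappa^{3/4}\le\kappa e^{-\Lambda t_*}.$$
Then fix $\varepsilon>0$ so small that $\sigma_0=\sqrt{\varepsilon\kappa}$ satisfies
$$\sigma_0\le r/2,\qquad t_*+\sigma_0\in\operatorname{int}J,\qquad h^\mu(\cdot-\sigma)\le h\ \text{ on }J\text{ for }|\sigma|\le\sigma_0 .$$

For $X=(\xi,t)$ and $Y=(\eta,s)$ with $t\ge0$ and $s\ge t_1$, define
$$\Phi(X,Y)=|\xi-\eta|^4+(t-s)^2/\varepsilon-\kappa e^{-\Lambda t},\qquad m=\min_{D_1\times D_2}\Phi\le-\kappa e^{-\Lambda t_*}.$$
Every pair with $\Phi\le m$ satisfies
$$t\le t_*,\qquad|\xi-\eta|^4\le\kappa e^{-\Lambda t},\qquad|t-s|\le\sigma_0.\tag{3.5}$$
Let $X_0=(\xi_0,t_0)$, $Y_0=(\eta_0,s_0)$ be a minimizing pair. The choice of $r$ gives $s_0>t_1$. Since $\Phi_t+\Phi_s>0$, condition (C4) excludes $\xi_0=\eta_0$. Put $p_1=-\nabla_X\Phi$ and $p_2=-\nabla_Y\Phi$ at $(X_0,Y_0)$. Then $p_1'=-p_2'\ne0$.

*Step 2: Points at equal height.* We claim that
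$$\Phi(X,Y)\ge m\quad\text{whenever }(X,z)\in A_1\text{ and }(Y,z)\in A_2\text{ with the same }z\ge0.\tag{3.6}$$
Suppose $\Phi(X,Y)<m$ for such a pair, and translate $E_1$ by $Y-X$. By (3.5) the translated flow is separated from $E_2$ at time $t_1$, and the pair satisfies (I) or (II) on $J$.

The function $\Phi$ decreases when both times are decreased by the same amount. By the definition of $m$, the translated $D_1$ therefore misses $D_2$ on $[t_1,s]$. Lemma 3.2 gives separation at time $s$. This is a contradiction, because $(Y,z)$ lies in $A_2$ and in the translated $A_1$.

*Step 3: The contact angles.* Centre the coordinates of the two flows at $X_0$ and $Y_0$, respectively. By Taylor's formula there is $K$ such that, near the origin, $\Phi\ge m$ implies
$$p_1\cdot X+p_2\cdot Y\le K(|\xi-\eta|^2+t^2+s^2).\tag{3.7}$$
Define $\ell_i,f_i$ by (3.2), with this $K$ and a common small $\varrho$. Then $\ell_1(X)+\ell_2(Y)\le0$ on $D_1\times D_2$. By (3.6), the same holds for pairs in $A_1\times A_2$ at equal height.

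Define
$$\gamma_i=\inf\Big\{\frac{\lambda}{\sqrt{|p_1'|^2+\lambda^2}}:\ \lambda\text{ admissible for the }i\text{-th flow}\Big\},$$
with $\gamma_i=1$ if no slope is admissible. We claim that
$$\gamma_1+\gamma_2\le0.\tag{3.8}$$

If the origin is not in $A_i$ for some $i$, then $E_i=D_i$ near the origin. Every slope is then admissible, so $\gamma_i=-1$ and (3.8) holds.

Otherwise, pairing with the origin of the other flow shows that $\ell_i\le0$ on the slice of $E_i$ at height $0$. Let $\lambda\in\mathbb R$. At every height $z>0$, either $\ell_1\le\lambda z$ on the slice of $E_1$, or $\ell_2\le-\lambda z$ on the slice of $E_2$. One alternative holds along a sequence $z_j\downarrow0$. By Lemma 3.3, for every $\gamma\in(-1,1)$ we have $\gamma_1\le\gamma$ or $\gamma_2\le-\gamma$. This proves (3.8).

*Step 4: Conclusion.* We have $f_i(0)=0$. Write $\Xi_i=(\Xi_i',\tau_i)$. Then (3.7) gives
$$f_1(\Xi_1)+f_2(\Xi_2)\le3K\big(|\Xi_1'-\Xi_2'|^2+\tau_1^2+\tau_2^2\big).$$
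Let $\vartheta>0$. The theorem on sums provides limits $(0,M_i)$ of superjets of $f_i$ at $0$ whose spatial blocks satisfy $M_1+M_2\le\vartheta I$.

Let a smooth function $F$ touch $f_i$ from above at a point $\Xi$ near $0$, and let $\bar X$ be a maximizer in the definition of $f_i(\Xi)$. By (3.3), $\bar X\to0$ as $\Xi\to0$. The function
$$\psi(X)=p_i\cdot X-F(X-\bar X+\Xi)$$
has a local maximum on $D_i$ at $\bar X$. If $\lambda$ is admissible, then (3.4), applied with $X-\bar X+\Xi$ in place of $\Xi$, shows that $\psi-\lambda z$ has a local maximum on $E_i$ at $(\bar X,0)$.

We apply (C2) or (C3), pass to the limit along the superjets, and take the infimum over $\lambda$. This yields
$$\begin{aligned}(p_1)_t+\big(a(\xi_0)+\gamma_1+C_0(\mu-1)\big)|p_1'|&\ge-b\operatorname{tr}_{p_1'}M_1,\\ (p_2)_t+\big(-a(\eta_0)+\gamma_2\big)|p_1'|&\ge-b\operatorname{tr}_{p_1'}M_2 .\end{aligned}$$
Here $(p_1)_t+(p_2)_t=-\kappa\Lambda e^{-\Lambda t_0}$ and $|p_1'|=4|\xi_0-\eta_0|^3$. Add the two inequalities, use (3.5) and (3.8), and let $\vartheta\to0$. We obtain
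$$\kappa\Lambda e^{-\Lambda t_0}\le4L|\xi_0-\eta_0|^4+4C_0(\mu-1)\kappa^{3/4}\le(4L+1)\kappa e^{-\Lambda t_0}.$$
This contradicts $\Lambda=4L+2$. ∎

## 4 The Allen–Cahn equation and its contact line profiles

### 4.1 The equation

Let $W(u)=\frac12(1-u^2)^2$. We consider
$$\begin{aligned}u_t&=\Delta u-\varepsilon^{-2}W'(u)+\varepsilon^{-1}h\,(1-u^2)&&\text{in }\Omega,\\ u_t&=b\big(\Delta'u-\varepsilon^{-2}W'(u)\big)+u_z+\varepsilon^{-1}a\,(1-u^2)&&\text{on }\partial\Omega .\end{aligned}\tag{4.1}$$
Up to a factor $\varepsilon$ in time, this is the $L^2(\Omega)\times L^2(\partial\Omega)$ gradient flow of
$$\int_\Omega\Big(\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon-hG(u)\Big)+\int_{\partial\Omega}\Big(\frac{b\varepsilon}2|\nabla'u|^2+\frac{bW(u)}\varepsilon-aG(u)\Big),\qquad G'=1-u^2.$$

A *solution* $u^\varepsilon$ is continuous for $t\ge0$, is of class $C^{2,1}$ up to the wall for $t>0$, and satisfies $|u^\varepsilon|\le1$. Solutions exist globally for smooth initial values in $[-1,1]$ that are constant outside a compact set. This follows from standard linear theory (cf. [DPZ08]) and the maximum principle, since $\pm1$ are solutions. The function $-u^\varepsilon$ solves (4.1) with $(-h,-a)$.

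We put $q(y)=-\tanh y$ and $\omega=-q'=1-q^2$. Then
$$q''=W'(q),\qquad W''(q)=4-6\omega,\qquad\int_{\mathbb R}\omega^2=\int_{-1}^1(1-u^2)\,du=\tfrac43 .$$
We also set $\Theta(\lambda)=\lambda/\sqrt{1+\lambda^2}$ and $\Theta(\infty)=1$. The wedge $\{y\le\lambda Z,\ Z\ge0\}$ has a contact angle with $-\cos\theta=\Theta(\lambda)$.

### 4.2 The inner problem

At distance $\varepsilon$ from the contact line, the wall equation fixes the trace to be $q$ at leading order. The bulk solution acts on it through its normal derivative. We first construct a barrier that links this scale to the macroscopic one.

**Lemma 4.1:** *For $\lambda\in\mathbb R$ there are $K\ge1$, $\kappa_0>0$ and bounded continuous functions $B_\kappa(y,Z)$, $0\le\kappa\le\kappa_0$, nonincreasing in $y$, with the following properties.*

*(i) At each point with $Z>0$ and $2K\kappa Z\le1$, some smooth function $\hat B$ touches $B_\kappa$ from above and satisfies $-\Delta\hat B+W'(\hat B)\ge\kappa$ and $|\hat B_y|\le1$ at that point.*

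*(ii) $B_\kappa\ge-1+\kappa$ and $B_\kappa(y,0)\ge q(y)+\kappa$.*

*(iii) $B_\kappa\to B_0$ locally uniformly as $\kappa\to0$. For some $C$, we have $B_0<0$ on $\{y\ge\lambda Z+C\}$.*

*(iv) Let $C_1>0$. On each compact subset of $\{z\ge0,\ y<\lambda z-KC_1z^2/2\}$ we have $B_{C_1\varepsilon}(y/\varepsilon,z/\varepsilon)>1$ for small $\varepsilon$.*

**Proof:** Let $\delta=\kappa_0=1/(20K)$, and put $\gamma(Z)=\delta\operatorname{sech}Z+\kappa$. Define
$$g(Z)=G_0+\lambda Z+K\delta\int_0^Z\!\!\int_s^\infty\operatorname{sech}r\,dr\,ds-\tfrac12K\kappa Z^2,$$
so that $g''=-K\gamma$. Let $\rho$ be the signed distance to the boundary of the convex set $\{y\le g(Z)\}$, negative inside. We set
$$B_\kappa=q(\rho)+\gamma .$$

(i) The function $\rho$ is the supremum of the signed distances to the tangent lines. At a point with $|\rho|>2$, let $\hat\rho$ be the signed distance to the tangent line at a nearest boundary point. At a point with $|\rho|\le2$, let $\hat\rho$ be the normal coordinate with respect to a short arc around a nearest boundary point. It is smooth because the curvature is at most $1/10$.

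In both cases $\hat\rho$ touches $\rho$ from below and $|\nabla\hat\rho|=1$. For $\hat B=q(\hat\rho)+\gamma$ we find
$$-\Delta\hat B+W'(\hat B)=\omega\,\Delta\hat\rho-\gamma''+W'(q+\gamma)-W'(q).$$
Note that $\gamma\le1/10$ and $\gamma''\le\gamma$.

If $|\rho|>2$, then $W''\ge2$ on $[q,q+\gamma]$, so the right-hand side is at least $\gamma$.

If $|\rho|\le2$, then at the nearest boundary point $|g'-\lambda|\le1$, and $\gamma$ is at least $e^{-2}\gamma(Z)$ there. Hence $\omega\Delta\hat\rho\ge cK\gamma(Z)$ with $c=c(\lambda)>0$. Choose $K$ with $cK\ge4$. Since $W''\ge-2$, the right-hand side is again at least $\gamma\ge\kappa$.

(ii) The first bound is clear. Let $q(R)=-1+\delta$. For $y\ge R$ we have $B_\kappa(y,0)\ge-1+\delta+\kappa\ge q(y)+\kappa$. Choose $G_0$ so large that $\rho(y,0)\le-R$ for all $y\le R$ and $\kappa\le\kappa_0$. For these $y$ we have $B_\kappa(y,0)\ge1+\kappa$.

(iii) The function $g$ depends continuously on $\kappa$, and $g\le\lambda Z+C$ when $\kappa=0$.

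(iv) For $\kappa=C_1\varepsilon$ we have, locally uniformly,
$$\varepsilon g(z/\varepsilon)\to\lambda z-KC_1z^2/2+\pi K\delta\min(z,0).$$
On the compact set, therefore, $\rho\le-c/\varepsilon$ and $B_\kappa\ge q(-c/\varepsilon)+C_1\varepsilon>1$. ∎

For $\lambda=\infty$ we put $B_0\equiv1$.

We need the following theorem from [BCN97], [GG98]. Let $U$ be a bounded solution of $\Delta U=W'(U)$ in $\mathbb R^2$ whose linearized equation has a positive solution. Then $U$ is either constant or a strictly monotone function of one Euclidean variable. The constant $0$ has no such positive solution. So if $|U(0)|<1$, then $U=q(\nu\cdot(y,Z)+c)$ for a unit vector $\nu$.

**Lemma 4.2:** *For $\lambda\in\mathbb R\cup\{\infty\}$ there is a smooth solution $U$ of*
$$\Delta U=W'(U)\ \text{ in }\{Z>0\},\qquad U(y,0)=q(y),\qquad|U|\le1,$$
*with the following properties.*

*(i) Let $\tilde U(X,Z,T)$ solve $\tilde U_T=\Delta\tilde U-W'(\tilde U)$ in $\Omega\times(-\infty,0]$ with $|\tilde U|\le1$. Let $y=y_0+\nu\cdot X$ with $|\nu|=1$. If $\tilde U\le B_0(y,Z)$, and the upper limit of $\tilde U$ at the wall is at most $q(y)$, then $\tilde U\le U(y,Z)$.*

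*(ii) As $y_0\to\pm\infty$, $U(y_0+\cdot,\cdot)\to\mp1$ in $C^2_{\rm loc}$ up to the boundary.*

*(iii) The function $m=U_Z(\cdot,0)$ satisfies $\bar m:=\frac34\int m\,\omega\le\Theta(\lambda)$.*

**Proof:** Solve the parabolic equation in the half-plane with boundary value $q$ and initial value $\min(1,B_0)$. The initial value is a supersolution and is nonincreasing in $y$. So the solution is nonincreasing in time and in $y$. Its limit $U$ is a stationary solution with bounded derivatives, and $U_y<0$ by the strong maximum principle.

Comparing $\tilde U$ with this parabolic solution, started at a time tending to $-\infty$, proves (i).

The limits in (ii) are bounded solutions of $U''=W'(U)$ on a half-line with $U(0)=\mp1$. They satisfy $U'^2=2W(U)+U'(0)^2$. Boundedness forces $U'(0)=0$, so they are constant.

For (iii), let $Y(u,Z)$ be defined by $U(Y(u,Z),Z)=u$ for $|u|<1$. The identity
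$$\partial_Z(U_yU_Z)=\partial_y\big(\tfrac12U_Z^2-\tfrac12U_y^2+W(U)\big),$$
together with (ii), shows that for all $Z>0$
$$\int m\,\omega=-\int U_yU_Z\,dy=\int_{-1}^1U_Z(Y(u,Z),Z)\,du.\tag{4.2}$$

Choose $Z_j\to\infty$. If $\lambda$ is finite, then $Y(0,Z)\le\lambda Z+C$ by Lemma 4.1(iii), so we can arrange $Y_Z(0,Z_j)\le\lambda+o(1)$.

For fixed $u$, the translates of $U$ centred at $(Y(u,Z_j),Z_j)$ have subsequential limits on $\mathbb R^2$. By Harnack's inequality, normalized translates of $-U_y$ converge to a positive solution of the linearized equation. Hence each limit has the form $q(\nu\cdot(y,Z)+c)$ with $\nu_y\ge0$.

Pass to a subsequence along which the limit for $u=0$ exists. By monotonicity in $y$, any limit for another $u$ lies on one side of this one, so it has the same $\nu$. Thus $U_Z(Y(u,Z_j),Z_j)\to-\nu_Z(1-u^2)$ for every $u$. Dominated convergence in (4.2) gives $\bar m=-\nu_Z\le1$.

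For finite $\lambda$, the choice of $Z_j$ gives $-\nu_Z\le\lambda\nu_y$. Hence $\bar m\le\Theta(\lambda)$. ∎

Applying (i) with $\lambda=\infty$ and letting $y_0\to\infty$, we obtain for $\tilde U$ as in the first sentence of (i):
$$\text{if }\tilde U\text{ has boundary value }-1,\text{ then }\tilde U\equiv-1.\tag{4.3}$$

Next we define a corrector. Let $r=(m-\bar m\omega)/b$. Then $\int r\omega=0$, and $r\to0$ at $\pm\infty$ by (ii). The function
$$Q(y)=-\omega(y)\int_0^y\omega(s)^{-2}\int_{-\infty}^sr\omega\;ds$$
solves
$$b\big(-Q''+W''(q)Q\big)=m-\bar m\,\omega.\tag{4.4}$$
The inner integral is $o(\omega(s))$ as $s\to\pm\infty$. Therefore $Q$, $Q'$ and $Q''$ tend to $0$ at $\pm\infty$.

**Lemma 4.3:** *Let $\varepsilon_j\to0$, let $t_j$ lie in a compact subset of $(0,\infty)$, and put*
$$U_j(X,Z,T)=u^{\varepsilon_j}(\xi_j+\varepsilon_jX,\ \varepsilon_jZ,\ t_j+\varepsilon_j^2T),\qquad T\le0.$$
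*Let $F_j\to F$ in $C^{2,1}_{\rm loc}(\overline\Omega\times(-\infty,0])$. Assume $U_j(0)=F_j(0)$, and $U_j\le F_j$ on each compact subset of the wall for large $j$.*

*Then $\partial_ZU_j(0)$ is bounded above. A subsequence of $U_j$ converges locally uniformly in $\{Z>0\}$ to a solution $\tilde U$ of $\tilde U_T=\Delta\tilde U-W'(\tilde U)$, whose upper limit at the wall is at most $F$. If $F$ solves the same equation and $\tilde U\le F$, then along this subsequence*
$$\limsup_j\partial_ZU_j(0)\le\partial_ZF(0).$$

**Proof:** Consider the cylinder $\{|X|\le1,\ 0\le Z\le1,\ -1\le T\le0\}$. Suppose a function $\phi$ satisfies $\phi\le0$ on the wall, $\phi\le\mu$ everywhere, and $\phi_T-\Delta\phi\le\mu$ where $\phi>0$. The maximum principle gives
$$\phi\le\mu\big(|X|^2-T+(n+2)(2Z-Z^2)\big).$$
Apply this to $\phi=U_j-F_j$ and to its translates along the wall, with $\mu=O(1)$. We get $U_j-F_j\le CZ$ locally. Together with interior estimates, this proves the first assertions.

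Under the last hypothesis, $(U_j-F_j)_+\to0$ uniformly on the cylinder, and $\phi_T-\Delta\phi\le C|\phi|+o(1)$. So we can take $\mu=o(1)$. ∎

## 5 Global existence and the sharp interface limit

### 5.1 The limit sets are subflows

Let $u^\varepsilon$ be solutions of (4.1). Let $E$ be the set of limits of points $(x_j,t_j)$ with $u^{\varepsilon_j}(x_j,t_j)\ge-3/4$ and $\varepsilon_j\to0$. Define $D$ in the same way with $x_j\in\partial\Omega$. Both sets are closed, and $D\subseteq E$.

**Lemma 5.1:** *For $t>0$ the following holds locally uniformly.*

*(i) $u^\varepsilon\le-1+O(\varepsilon^2)$ outside $E$.*

*(ii) $u^\varepsilon\le-1+o(\varepsilon)$ on the wall outside $D$.*

**Proof:** Put $\phi=1+u^\varepsilon$. Where $\phi\le1/4$, and for small $\varepsilon$, we have
$$\phi_t-\Delta\phi+\varepsilon^{-2}\phi\le0\ \text{ in }\Omega,\qquad\phi_t-b\Delta'\phi+b\varepsilon^{-2}\phi\le\phi_z\ \text{ on }\partial\Omega .$$
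Given $(x_1,t_1)$, let $\Pi=(|x-x_1|^2+t_1-t)/r^2$, with $r$ small and locally uniform. We work on $\{|x-x_1|\le r,\ t_1-r^2\le t\le t_1\}$.

(i) At a maximum point of $\phi-\Pi$ we have $\Pi\le1/4$, so this point is not on the parabolic boundary. Either inequality gives $\phi\le C\varepsilon^2$ there. Hence $\phi(x_1,t_1)\le C\varepsilon^2$.

(ii) Suppose $\phi(x_1,t_1)\ge\beta\varepsilon_j$, with $\beta>0$, along a sequence of wall points in a compact set disjoint from $D$. Maximize $\phi-\Pi$ on the wall only. At the maximum point $P_j$ we have $\Pi\le1/4$ and
$$b\beta\varepsilon_j\le b\,\phi(P_j)\le C\varepsilon_j^2+\varepsilon_j\,\partial_ZU_j(0),$$
where $U_j$ is the rescaling at $P_j$.

Apply Lemma 4.3, with $F_j$ the rescaling of $u^{\varepsilon_j}(P_j)+\Pi-\Pi(P_j)$. A subsequence of $F_j$ tends to a constant $F$. The upper bound on $\partial_ZU_j(0)$ gives $\phi(P_j)\to0$, so $F\equiv-1$. By (4.3), $\tilde U\equiv-1$. Hence $\limsup\partial_ZU_j(0)\le0$, which contradicts the displayed inequality. ∎

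Below, $\mathcal C$ is the product of a closed ball and a compact time interval in $(0,\infty)$, and $\partial_p\mathcal C$ is its parabolic boundary.

**Lemma 5.2:** *Let $\mathcal C\subset\mathbb R^{n+1}\times(0,\infty)$ be disjoint from $D$. Let $d$ be smooth on $\mathcal C$, with $|\nabla d|=1$ near $\{d=0\}$ and $\Delta d-d_t-h>0$ on $\{d=0\}$. If $d<0$ on $E\cap\partial_p\mathcal C$, then $d\le0$ on $E\cap\operatorname{int}\mathcal C$.*

**Proof:** Let $\bar u=q(d/\varepsilon)+\varepsilon\beta$. Evaluating $\omega$ at $d/\varepsilon$, we find
$$\varepsilon\big(\bar u_t-\Delta\bar u+\varepsilon^{-2}W'(\bar u)-\varepsilon^{-1}h(1-\bar u^2)\big)=\omega\,(\Delta d-d_t-h)+\beta(4-6\omega)+O(\varepsilon).\tag{5.1}$$
Away from $\{d=0\}$ the function $\omega$ is exponentially small. So for small $\beta>0$ the right-hand side is at least $4\beta-o(1)$.

Near points with $d<0$ we have $\bar u>1$. At the other points of $\partial_p\mathcal C\cap\{z\ge0\}$, and on the wall, Lemma 5.1 gives $u^\varepsilon<\bar u$. The maximum principle yields $u^\varepsilon\le\bar u$. Hence $u^\varepsilon\to-1$ locally uniformly where $d>0$. ∎

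**Lemma 5.3:** *Let $\mathcal C\subset\partial\Omega\times(0,\infty)$ and $\lambda\in\mathbb R\cup\{\infty\}$. Let $d(\xi,t)$ be smooth on $\mathcal C$, with $|\nabla'd|=1$ near $\{d=0\}$. Assume*
$$b\Delta'd-d_t-a>\Theta(\lambda)\ \text{ on }\{d=0\},\qquad d<0\ \text{ on }D\cap\partial_p\mathcal C .$$
*If $\lambda$ is finite, assume in addition that $|\nabla'd|=1$ on $\mathcal C$, and that for some $0<z_1\le1/(2KC_1)$*
$$d<\lambda z-\tfrac12KC_1z^2\quad\text{on }E\cap\Sigma,\qquad\Sigma=(\partial_p\mathcal C\times[0,z_1])\cup(\mathcal C\times\{z_1\}).\tag{5.2}$$
*Here $K$ and $Q$ belong to $\lambda$, and $C_1=2+\sup|Q|+\sup_{\mathcal C}|d_t-\Delta'd|+\sup_{\mathcal C}|h|$. Then $d\le0$ on $D\cap\operatorname{int}\mathcal C$.*

**Proof:** For small $\beta\in(0,1]$ put
$$\bar w=q(d/\varepsilon)+\varepsilon\beta+\varepsilon Q(d/\varepsilon).$$
It suffices to show that $u^\varepsilon<\bar w$ on $\mathcal C$ for small $\varepsilon$. Since $Q$ vanishes at infinity, $\bar w\ge-1+\varepsilon\beta/2$ everywhere, and $\bar w>1$ near points with $d<0$. By Lemma 5.1(ii), $u^\varepsilon<\bar w$ in a fixed neighbourhood of $\partial_p\mathcal C$.

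Suppose that along a sequence $\varepsilon=\varepsilon_j\to0$ there is a first contact point $(\xi_j,t_j)$. Put $y_j=d(\xi_j,t_j)/\varepsilon_j$. At the contact point, the wall equation, (4.4) and Lemma 4.2(iii) give
$$\begin{aligned}\varepsilon u^\varepsilon_z&\ge\varepsilon\big(\bar w_t-b\Delta'\bar w+b\varepsilon^{-2}W'(\bar w)-\varepsilon^{-1}a(1-\bar w^2)\big)\\&=\omega\,(b\Delta'd-d_t-a-\bar m)+m(y_j)+b\beta(4-6\omega)+o(1)\\&\ge m(y_j)+4b\beta-o(1).\end{aligned}\tag{5.3}$$
Where $|\nabla'd|\neq1$, we have used that $Q''$ vanishes at infinity.

For finite $\lambda$ we claim that
$$u^\varepsilon\le B_{C_1\varepsilon}(d/\varepsilon,z/\varepsilon)\quad\text{on }(\mathcal C\times[0,z_1])\cap\{t\le t_j\}.\tag{5.4}$$
On the wall the inequality is strict, by $u^\varepsilon\le\bar w$ and Lemma 4.1(ii). On $\Sigma$ it is strict as well. Near $E$ this follows from (5.2) and Lemma 4.1(iv), and elsewhere from Lemmas 5.1(i) and 4.1(ii).

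At a first interior contact point, take $\hat B$ from Lemma 4.1(i) and put $\bar u=\hat B(d/\varepsilon,z/\varepsilon)$. Since $|\nabla'd|=1$ and $|\bar u|\le1$ at that point,
$$\varepsilon^2(\bar u_t-\Delta\bar u)+W'(\bar u)-\varepsilon h(1-\bar u^2)\ge\varepsilon\big(C_1-|d_t-\Delta'd|-|h|\big)>0 .$$
This is impossible at a first contact point, so (5.4) holds.

Now apply Lemma 4.3 at $(\xi_j,t_j)$, with $F_j$ the rescaling of
$$U(d/\varepsilon,z/\varepsilon)+\varepsilon\beta+\varepsilon Q(d/\varepsilon).$$
Pass to a subsequence with $y_j\to y_0\in[-\infty,\infty]$ and $\nabla'd(\xi_j,t_j)\to\nu$. There are three possibilities.

- If $y_0=-\infty$, then $F\equiv1\ge\tilde U$.
- If $y_0=\infty$, then $F\equiv-1$, and $\tilde U\equiv-1$ by (4.3).
- If $y_0$ is finite, then $|\nu|=1$ and $F=U(y_0+\nu\cdot X,Z)$. Moreover $\tilde U\le B_0(y_0+\nu\cdot X,Z)$, trivially for $\lambda=\infty$ and by (5.4) otherwise. So $\tilde U\le F$ by Lemma 4.2(i).

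In each case Lemma 4.3 gives $\varepsilon u_z^\varepsilon\le m(y_j)+o(1)$ at the contact points. This contradicts (5.3). ∎

**Theorem 5.4:** *The pair $(E,D)$ is an $(h,a)$-subflow.*

**Proof:** *Conditions (C1) and (C2).* Suppose (C1) fails at $P=(x_0,t_0)$, with $\varphi(P)=0$. Let $d(\cdot,t)$ be the signed distance to the zero set of $\varphi-|x-x_0|^4-(t-t_0)^2$, with the sign of this function. Near $P$, the function $d$ is smooth, satisfies $\Delta d-d_t-h>0$, and is negative on $E\setminus\{P\}$.

Apply Lemma 5.2 to $d+\sigma$ on a small cylinder centred at $P$, with $\sigma>0$ small. It gives $d(P)+\sigma\le0$, which is false. Condition (C2) follows in the same way from Lemma 5.3 with $\lambda=\infty$.

*Condition (C3).* Suppose it fails at $P=(\xi_0,0,t_0)$. Normalize $\varphi(P)=0$ and $|\nabla'\varphi(P)|=1$, and put $\lambda_0=-\varphi_z(P)$. Let $N=|\xi-\xi_0|^4+(t-t_0)^2$. Let $d(\cdot,t)$ be the signed distance within the wall to the zero set of $\psi=\varphi(\xi,0,t)-N$.

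The failure of (C3) means that $b\Delta'd-d_t-a>\Theta(\lambda_0)$ at $P$. Choose $\lambda>\lambda_1>\lambda_0$ such that this inequality holds near $P$ with $\Theta(\lambda)$ on the right. Near $P$ we have $d=(1+o(1))\psi$, and on $E$ we have $\psi\le(\lambda_0+o(1))z-N$. Hence
$$d\le\lambda_1z-N/2\quad\text{on }E\text{ near }P.$$

Fix a small cylinder $\mathcal C$ centred at $P$. Then fix a small $z_1$ with $KC_1z_1<\min(\frac12,\lambda-\lambda_1)$. Condition (5.2) holds for $d$, and by compactness also for $d+\sigma$ with small $\sigma>0$. Lemma 5.3 gives $d(P)+\sigma\le0$, a contradiction.

*Condition (C4).* Suppose $g'(t_0)<0$ at a local maximum $(x_0,t_0)$. For small $\tau>0$, the set in question misses a ball of radius $c'\tau^{1/4}$ about $x_0$ at time $t_0-\tau$. Put
$$d=\sqrt{\Lambda(t_0+2\tau-t)}-|x-x_0|,\qquad|t-t_0|\le\tau,\quad|x-x_0|\le2\sqrt{\Lambda\tau},$$
smoothed near $x=x_0$. For large $\Lambda$ and small $\tau$, it satisfies the hypotheses of Lemma 5.2, or of Lemma 5.3 with $\lambda=\infty$. Since $d(x_0,t_0)>0$, we again have a contradiction. ∎

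**Lemma 5.5:** *Let $O\subseteq\overline\Omega$ be relatively open, and suppose $u^\varepsilon(\cdot,0)\le-1+o(\varepsilon)$ locally uniformly in $O$. Then $E(0)\cap O=\varnothing$. If $\overline\Omega\setminus O$ lies in a ball, then $E$ lies in a bounded set that depends only on this ball and on the coefficients. If $O=\overline\Omega$, then $E=\varnothing$.*

**Proof:** Take a closed ball $\overline B_R(x_0)$ that is either centred on the wall or disjoint from it, and whose part in $\overline\Omega$ lies in $O$. Let $d=R-\Lambda t-|x-x_0|$, truncated to be locally constant outside a thin shell around $\{d=0\}$.

On the wall we have $d_z=0$, and $|\nabla'd|=1$ near $\{d=0\}$. So the computation (5.1) applies to both equations in (4.1). On a fixed bounded time interval, $q(d/\varepsilon)+\varepsilon\beta$ is a supersolution of the whole system as long as $\Lambda t\le R/2$, if $\Lambda=C(1+1/R)$ and $\beta$ is small.

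It dominates $u^\varepsilon$ initially. Hence $E(t)$ misses the open ball $B_{R-\Lambda t}(x_0)$. Small balls give the first assertion, and large balls give the other two. ∎

### 5.2 Global well-posedness and convergence

**Theorem 5.6 (global well-posedness):** *Assume (2.2), and let $u_0\in C(\overline\Omega)$ be constant outside a compact set. Then there is exactly one level set solution $u$ on $\overline\Omega\times[0,\infty)$ with initial value $u_0$. Its restrictions to $\Omega\times[0,\infty)$ and to $\partial\Omega\times[0,\infty)$ are continuous. If $h\equiv0$, then $u$ is continuous on $\overline\Omega\times[0,\infty)$. Ordered initial values give ordered solutions.*

**Proof:** *Comparison.* Let $u,\tilde u$ be solutions with $u_0\le\tilde u_0$, and let $s>s'$. The sets $\{u^*\ge s\}$ and $\{\tilde u_*\le s'\}$ are disjoint at $t=0$. The first is bounded if $s>u_\infty$, and the second is bounded otherwise.

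Theorem 3.4 gives $u^*\le\tilde u_*$ in $\Omega$ and $w^*\le\tilde w_*$ on the wall. If $h\equiv0$, it gives $u^*\le\tilde u_*$ in $\overline\Omega$. This proves ordering and uniqueness. Taking $\tilde u=u$ proves continuity.

*Existence.* For each $s\in\mathbb R$, solve (4.1) with smooth initial values within $\varepsilon^2$ of $\tanh((u_0-s)/\varepsilon)$. Let $(E_s^\pm,D_s^\pm)$ be the limit sets of $\pm u^\varepsilon$, and let $A_s^\pm=\overline{E_s^\pm\setminus D_s^\pm}$. They have three properties.

- By Theorem 5.4 they are $(\pm h,\pm a)$-subflows.
- By construction, $E_s^+\cup E_s^-$ is all of $\overline\Omega\times[0,\infty)$, and $D_s^+\cup D_s^-$ is the whole wall.
- By Lemma 5.5, $E_s^\pm(0)\subseteq\{\pm(u_0-s)\ge0\}$, and $E_s^\pm$ is bounded if $\pm(s-u_\infty)>0$.

Theorem 3.4 therefore gives
$$A_s^+\cap A_{s'}^-=\varnothing,\qquad D_s^+\cap D_{s'}^-=\varnothing\qquad\text{for }s>s'.\tag{5.5}$$
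Define $u(P)=\sup\{s:P\in E_s^+\}$ for $z>0$, and $u(P)=\sup\{s:P\in D_s^+\}$ for $z=0$. By Lemma 5.5, $u$ is bounded and $\{u\ne u_\infty\}$ is bounded.

If $z>0$ and $u(P)>s$, then $P\notin E_s^-$ by (5.5), so $P\in E_s^+$. The same argument applies on the wall with $D_s^\pm$. As these sets are closed, we obtain
$$\{u^*>s\}\subseteq E_s^+\subseteq\{u^*\ge s\},\qquad\{w^*>s\}\subseteq D_s^+\subseteq\{w^*\ge s\}.$$
Only the second inclusion needs a further argument, at wall points of $E_s^+\setminus D_s^+$. For each $s'<s$, such a point has a neighbourhood that misses $A_{s'}^-$. The points of this neighbourhood with $z>0$ lie in $E_{s'}^+$, so $u\ge s'$ there.

It follows that $(\{u^*\ge s\},\{w^*\ge s\})$ is the decreasing intersection of the subflows $(E_{s'}^+,D_{s'}^+)$ as $s'\uparrow s$. By Lemma 2.3 it is a subflow. The sublevel sets are treated symmetrically. The inclusions at $t=0$ give $u^*=u_*=u_0$ there. ∎

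**Theorem 5.7 (sharp interface limit):** *Assume (2.2), and let $u$ be the level set solution with initial value $u_0$. Let $u^\varepsilon$ be solutions of (4.1) with $u^\varepsilon(\cdot,0)=\pm1+o(\varepsilon)$ locally uniformly in $\{\pm u_0>0\}$. Then, as $\varepsilon\to0$,*
$$\begin{aligned}u^\varepsilon&\to\pm1&&\text{locally uniformly in }\{\pm u>0\}\cap\big(\Omega\times(0,\infty)\big),\\ u^\varepsilon|_{\partial\Omega}&\to\pm1&&\text{locally uniformly in }\{\pm u>0\}\cap\big(\partial\Omega\times(0,\infty)\big).\end{aligned}$$

**Proof:** Let $(E,D)$ be the limit sets of $u^\varepsilon$, and let $s<0$. By Lemma 5.5, $E(0)$ misses $\{u_0\le s\}$. If $u_\infty<0$, then $E$ is bounded. Otherwise $\{u_*\le s\}$ is bounded.

Theorems 5.4 and 3.4 show that $u>s$ on $E\cap\{z>0\}$ and on $D$. Letting $s\uparrow0$, we get $u\ge0$ on these sets. Lemma 5.1 gives the convergence to $-1$. The convergence to $+1$ follows by considering $-u^\varepsilon$. ∎

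**Corollary 5.8 (consistency):** *Assume (2.2). Let $E(t)$, $0\le t\le T$, be a smooth compact solution of (2.1) with $0<\theta<\pi$. Let $u_0$ be positive in $E(0)\setminus\Gamma(0)$ and negative outside $E(0)$. Then for $0\le t\le T$,*
$$\{u(\cdot,t)>0\}=E(t)\setminus\Gamma(t),\qquad\{u(\cdot,t)<0\}=\overline\Omega\setminus E(t).$$

**Proof:** Choose a smooth, compactly supported vector field $Y(x,t)$ that is tangent to the wall and has normal component $1$ on $\Gamma(t)$. Let $E_\delta(t)$ be the image of $E(t)$ under the flow of $Y(\cdot,t)$ for the time $\delta e^{\Lambda t}$.

At $\delta=0$, the $\delta$-derivatives of $V+H-h$ and of $v-a+bk+\cos\theta$ are
$$e^{\Lambda t}\big(\Lambda+O(1)\big)\qquad\text{and}\qquad e^{\Lambda t}\big(\Lambda/\sin\theta+O(1)\big),$$
where the $O(1)$ terms do not depend on $\Lambda$. Fix $\Lambda$ large. By Remark 2.2, for small $\delta>0$ the family $E_{-\delta}$ is an $(h,a)$-subflow, and the closed complement of $E_\delta$ is a $(-h,-a)$-subflow.

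Theorem 3.4 gives $u>0$ on $E_{-\delta}$ and $u<0$ outside $E_\delta$. Letting $\delta\to0$ and using the continuity in Theorem 5.6 completes the proof. ∎

**Remark 5.9:** (i) For all but countably many $s$, the set $\{u=s\}$ has measure zero both in space-time and on the wall. For initial data prepared at such a level, Theorem 5.7 identifies the limit almost everywhere, for all times.

(ii) Corollary 5.8 applies to smooth solutions of the volume-preserving flow of [AGM14] on a plane whenever the mean value of $H$ does not vanish, for example while the drop is mean convex. To enforce the constraint beyond singularities, one would need Theorem 3.4 for pressures that are only square integrable in time. We leave this question open, as well as the case of curved walls.
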